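# Theory of Transverse Spin Freezing for Randomly Placed Defects in Lightly Doped La$_{2-x}$Sr$_x$CuO$_4$: Exact Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that point-dipole spin defects, placed at random with density $x$ in a two-dimensional antiferromagnet, freeze locally at $k_BT_f=\tau Ax$, where $A$ is the amplitude of their $1/r^2$ interaction and $0.120\le\tau<\infty$. No pair or mean-field approximation is made. The result covers frustrated bonds, trapped holes, and the skyrmions of Gooding, Salem and Mailhot, for which we also derive $A$. Departures from the frozen pattern cost a free energy at least proportional to $x$. If a defect has finitely many states, the relative orientations of nearby defects freeze individually.

## I. Introduction:

A hole bound to a Sr ion distorts the antiferromagnetic (AFM) order of a CuO$_2$ plane far from its own position. Even very dilute holes therefore interact, and local probes are sensitive to the resulting slow degrees of freedom.

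The main observation comes from $^{139}$La nuclear quadrupole resonance (NQR). For $x\le0.02$, Chou *et al.* [1] found that the spin components transverse to the staggered moment freeze at $T_f\simeq(815\,{\rm K})x$, while the AFM order survives. The relaxation is activated, with an energy that is also proportional to $x$. Similar behaviour in frustrated Heisenberg models has been identified as a short-ranged freezing rather than a phase transition [2].

Gooding, Salem and Mailhot (GSM) [3] attributed the effect to skyrmions bound to the dopants. They estimated the energy of *two* skyrmions a distance $x^{-1/2}$ apart, and divided it by the measured Arrhenius ratio 8.9 to obtain $T_f$.

Other theories use the dipolar defects of Villain [4] and Aharony *et al.* [5]. There too the freezing scale is identified with the interaction at the mean spacing [6,7], and renormalization-group treatments take the dipoles to be already frozen [8]. Many interacting dipoles have been studied by simulation, and by mean-field or superlattice calculations [9,10]. Even the stability of the host order against them is still debated [11].

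To our knowledge, the linear law has not been proved for the random many-defect system. Concentration scaling, familiar from dilute alloys [12], does not suffice. The couplings have both signs, so frustration might keep typical defects fluctuating at $T\ll Ax$. Also, the sum of their magnitudes diverges with the size of the sample, so distant defects might overwhelm near ones. Here we exclude both possibilities.

In §II we specify the defects. In §III we obtain their interaction, including back-reaction, by an asymptotic expansion. Everything in §IV and §V is then proved for the resulting Hamiltonian: §IV bounds $T_f$ from both sides, and §V describes the frozen state. In §VI we compare with earlier estimates and state what remains open.

## II. Spin Texture of a Single Defect:

Let $\mathbf n_y$ be the classical staggered unit vector at site $y$, and let $\rho=JS^2$. Up to a constant, the energy used by GSM is
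$$
E=\frac\rho2(\mathbf n,\mathbf n)+\sum_iV_i,\qquad
(\mathbf u,\mathbf v)=\sum_{\langle yy'\rangle}(\mathbf u_y-\mathbf u_{y'})\cdot(\mathbf v_y-\mathbf v_{y'}). \tag{2.1}
$$
Here $V_i$ is $-DS^2$ times the sum of the four squared triple products of the spins on the $i$th doped plaquette.

For $D\gtrsim2.2J$ one defect binds a skyrmion of charge $Q=\pm1$ [13]. We take this solution as given, and assume it is a stable minimum whose only zero modes are rigid spin rotations. Write it as $\mathbf n^{(i)}$, equal to a constant vector plus a decaying part $\mathbf u_i$. With $z$ the complex coordinate in the plane, its tail is
$$
\mathbf u_i\simeq2\sqrt2\,\lambda\;{\rm Im}\frac{\mathbf a_i}{z-z_i},\qquad
\mathbf a_i=e^{i\theta_i}\,\frac{\mathbf e_1+iQ_i\mathbf e_2}{\sqrt2}. \tag{2.2}
$$
The vectors $\mathbf e_{1,2}$ span the transverse plane, $\theta_i$ is a free phase, and $|\mathbf u_i|\simeq2\lambda/r$ defines the size $\lambda$.

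Other defects differ only in the allowed $\mathbf a_i$. A frustrated bond at angle $\gamma$ has $\mathbf a=ie^{i\gamma}\mathbf m$, with $\mathbf m$ a real transverse unit vector. A trapped hole in an easy-plane host [9] has a single transverse component, $a=\pm ie^{i\gamma}$.

We therefore let $\mathbf a_i$ be a unit vector in $\mathbb C^\nu$, with $\nu=1$ or 2. We require that its distribution without interactions be even and obey
$$
\langle a^\alpha a^{\beta*}\rangle_0=\delta^{\alpha\beta}/\nu . \tag{2.3}
$$
This distribution may depend on an independent quenched label, such as $\gamma$. All three examples qualify.

## III. Asymptotic Evaluation of the Interaction Energy:

Consider $N$ skyrmions at separations of order $\ell\gg1$. For any configuration, put $\boldsymbol\xi=\mathbf n-\sum_i\mathbf u_i$ and $\boldsymbol\eta_i=\mathbf n-\mathbf n^{(i)}$. Since $(\mathbf u_i,\boldsymbol\xi)=(\mathbf u_i,\boldsymbol\eta_i)-\sum_{j\ne i}(\mathbf u_i,\mathbf u_j)$, Eq. (2.1) becomes, exactly,
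$$
E=NE_1-\rho\sum_{i<j}(\mathbf u_i,\mathbf u_j)+\frac\rho2(\boldsymbol\xi,\boldsymbol\xi)+\sum_i\mathcal R_i . \tag{3.1}
$$
Here $E_1$ is the one-defect energy, and $\mathcal R_i=\rho(\mathbf u_i,\boldsymbol\eta_i)+V_i(\mathbf n)-V_i(\mathbf n^{(i)})$.

The one-defect equation of equilibrium is $-\rho\Delta\mathbf n^{(i)}+\partial V_i/\partial\mathbf n=\mu\,\mathbf n^{(i)}$, with a multiplier $\mu=O(r^{-4})$. Unit length implies $\mathbf n^{(i)}\cdot\boldsymbol\eta_i=-\frac12|\boldsymbol\eta_i|^2$. Hence $\mathcal R_i$ equals $-\frac12\sum_y\mu_y|\boldsymbol\eta_{i,y}|^2$ plus the part of $V_i$ beyond linear order. It has no linear term.

Now fix $Q_i$ and $\theta_i$, and tilt the axis of each skyrmion to follow the tails of the others. The normalized superposition has $\boldsymbol\eta_i=O(r/\ell^2)$ and $\nabla\boldsymbol\xi=O(1/r\ell^2)$ at a distance $r\lesssim\ell$ from a core. The last two terms of Eq. (3.1) are thus of order $\ell^{-4}$, up to logarithms. By the assumed stability, so is the energy gained in relaxing this state.

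Only the overlap remains. With $\partial=\partial/\partial z$, one has $-\Delta(1/z)=-4\pi\,\partial\delta(z)$. Two tails ${\rm Re}[b_i/(z-z_i)]$ therefore have the overlap $-2\pi\,{\rm Re}(b_ib_j/z_{ij}^2)$, where $z_{ij}=z_i-z_j$. Inserting Eq. (2.2) gives
$$
H=-A\sum_{i<j}{\rm Re}\frac{P_{ij}}{z_{ij}^2},\qquad P_{ij}=\mathbf a_i\cdot\mathbf a_j,\qquad A=16\pi\rho\lambda^2 . \tag{3.2}
$$
The product $P_{ij}$ is taken without conjugation, and $|P_{ij}|\le1$. For skyrmions $P_{ij}=\frac12(1-Q_iQ_j)e^{i(\theta_i+\theta_j)}$.

This form is known for continuum instantons [14] and for the dipole models [6,7]. Equation (3.1) shows that it survives the lattice and the deformation of the cores, with an amplitude fixed by the one-defect solution. Thermal spin waves factor out in the harmonic approximation, and from here on we adopt Eq. (3.2) as the Hamiltonian.

## IV. Exact Bounds on $T_f$:

We set $k_B=1$ and $\ell=x^{-1/2}$. The dopants form a Poisson process of density $x$ in the plane, and those in a square $\Lambda$ of side $L$ carry defects. Angular brackets denote the thermal average, and ${\rm Var}\,X=\langle|X|^2\rangle-|\langle X\rangle|^2$. The disorder average is $\mathbb E$, and
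$$
[X]=\frac1{xL^2}\,\mathbb E\sum_{i\in\Lambda}X_i=\frac1{L^2}\int_\Lambda d^2z\;\mathbb E\,X(z). \tag{4.1}
$$
The second equality is Mecke's formula [15], in which $X(z)$ refers to one extra defect inserted at $z$. Our bounds hold for both the upper and the lower limit as $L\to\infty$. The symbols $c$ and $C$ denote positive constants independent of $x$, $T$ and $A$.

A single $\mathbf a_i$ averages to zero by symmetry, so freezing must be sought in the relative orientations $P_{ij}$. Let $r_{ij}=|z_{ij}|$, and let $\Sigma_p=\sum_{j\ne i}r_{ij}^{-p}$, summed over all dopants. We define
$$
\psi_i=\sum_{j\in\Lambda,\,j\ne i}c_{ij}P_{ij},\qquad c_{ij}=\frac{z_{ij}^{-3}}{\sqrt{\Sigma_6}},\qquad q=1-\nu\,[{\rm Var}\,\psi]. \tag{4.2}
$$
Thus $\psi_i$ measures the orientation of a defect relative to its neighbours. It is proportional to the force on the defect, and is normalized so that close pairs receive no extra weight. Free defects have $q=0$ by Eq. (2.3), while $q=1$ means that the $\psi_i$ do not fluctuate.

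We shall prove that
$$
q\ge1-\kappa\nu\frac{T}{Ax},\qquad
\kappa=\frac3\pi\left\{\frac{\Gamma(4/3)}{\Gamma(2/3)^2}+\frac{4\pi}{3\,\Gamma(2/3)^3}\right\}\simeq2.076, \tag{4.3}
$$
$$
|q|\le C\,(Ax/T)^{1/2}. \tag{4.4}
$$

Let $T_f$ be the largest temperature below which $\liminf_{L\to\infty}q\ge\frac12$. Rescaling lengths shows that $q$ depends only on $T/Ax$ and $xL^2$. Equations (4.3) and (4.4) then give our main result,
$$
T_f=\tau Ax,\qquad 0.240/\nu\le\tau<\infty . \tag{4.5}
$$
Any other threshold between 0 and 1 changes only the constants.

### A. Low temperatures

The energy of the inserted defect is $-A\,{\rm Re}\,G(z)$, where $G(z)=\sum_jP_{0j}/(z-z_j)^2$. For this defect
$$
\psi=-G'/(2\sqrt{\Sigma_6}),\qquad |G'|\le2\Sigma_3 .
$$
The essential point is that $G$ is holomorphic in $z$. The derivative $\bar\partial=\partial/\partial z^*$ therefore acts on $\langle G'\rangle$ only through the Boltzmann factor $\exp\{A(G+G^*)/2T\}$. This gives $\bar\partial\langle G'\rangle=(A/2T)\,{\rm Var}\,G'$, or
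$$
{\rm Var}\,\psi=\frac{T}{2A\Sigma_6}\,\bar\partial\langle G'\rangle . \tag{4.6}
$$
This sum rule is a thermal form of Earnshaw's theorem, and it includes the response of all the other defects.

We integrate Eq. (4.6) by parts over $z$. The position here plays the role that a Gaussian coupling plays in the usual spin-glass identities [16]. Near another dopant $\langle G'\rangle/\Sigma_6=O(r^3)$, so these points contribute nothing. The edge of $\Lambda$ contributes $O(1/L)$, because $\mathbb E(\Sigma_3/\Sigma_6)$ is finite. Since $|\bar\partial\Sigma_6|\le3\Sigma_7$,
$$
[{\rm Var}\,\psi]\le\frac{3T}{A}\;\mathbb E\,\frac{\Sigma_3\Sigma_7}{\Sigma_6^2}. \tag{4.7}
$$

The right side is purely geometrical. For a Poisson process,
$$
\mathbb E\,e^{-t\Sigma_6}=e^{-bt^{1/3}},\qquad b=\pi x\,\Gamma(2/3),
$$
$$
\mathbb E\,\Sigma_3\Sigma_7e^{-t\Sigma_6}=(m_{10}+m_3m_7)\,e^{-bt^{1/3}},
$$
where
$$
m_p=x\int d^2r\;r^{-p}e^{-t/r^6}=\frac{\pi x}3\,\Gamma\Big(\frac{p-2}6\Big)\,t^{-(p-2)/6}.
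$$
Using $\Sigma_6^{-2}=\int_0^\infty t\,e^{-t\Sigma_6}dt$ and $\Gamma(1/6)\Gamma(5/6)=2\pi$, we obtain
$$
\mathbb E\,\frac{\Sigma_3\Sigma_7}{\Sigma_6^2}=\frac{\pi x\,\Gamma(4/3)}{b^2}+\frac{4\pi(\pi x)^2}{3b^3}=\frac{\kappa}{3x}. \tag{4.8}
$$
This proves Eq. (4.3).

### B. High temperatures

We must control the local field $\mathbf h_i=\sum_{j\neq i}\mathbf a_j/z_{ij}^2$. Let $\mathbf h_i^>$ be the part due to defects with $r_{ij}>2\ell$. Let $N_i$ count the dopants within $2\ell$ of $z_i$, including $i$ itself.

Following Onsager [17], we smear each defect over the disc $B_j$ of radius $\ell$ about it. Put $\mathbf w=\sum_j\mathbf a_jw_j$, where $w_j=1/(z-z_j)$ outside $B_j$ and $w_j=(z-z_j)^*/\ell^2$ inside. Then $|\bar\partial\mathbf w|\le xk(z)$, where $k(z)$ counts the discs that cover $z$. By Plancherel's theorem (the isometry of the Beurling transform),
$$
\int|\partial\mathbf w|^2=\int|\bar\partial\mathbf w|^2\le x^2\int k^2
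$$
for *every* configuration of the $\mathbf a_j$. The disorder average of the right side is at most $\pi(\pi+1)x^2L^2$.

By the mean-value property, $|\mathbf h_i^>|$ is at most $xN_i$ plus the mean of $|\partial\mathbf w|$ over $B_i$. Hence
$$
|\mathbf h_i^>|^2/N_i\le2x^2N_i+\frac{2x}{\pi N_i}\int_{B_i}|\partial\mathbf w|^2 .
$$
If a point lies in $k$ discs, each of them has $N_i\ge k$. Summing over $i$ and using $[N]=1+4\pi$ therefore gives, at all temperatures,
$$
\big[\langle|\mathbf h^>|^2\rangle/N\big]\le(10\pi+4)\,x^2 . \tag{4.9}
$$
The distant defects thus produce a field of order $x$, with no factor of $\ln L$.

Now define $\delta_i=\langle\min(2,A|\mathbf h_i|/T)\rangle$. Then
$$
\delta_i\le\sum_{r_{ij}\le2\ell}\min(2,A/Tr_{ij}^2)+\min\big(2,A\langle|\mathbf h_i^>|\rangle/T\big).
$$
The first term is a Poisson sum, with mean square at most $4\pi(1+4\pi)Ax/T$. For the second we use $\min(2,y)^2\le2y$, together with $[\langle|\mathbf h^>|\rangle]\le Cx$, which follows from Eq. (4.9) and the Schwarz inequality. Thus
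$$
[\delta^2]\le CAx/T. \tag{4.10}
$$

Hold all defects but $i$ fixed, and switch on $\mathbf h_i$ gradually. The mean of any function bounded by 1 changes at a rate given by a covariance, and so changes in total by at most $\min(2,A|\mathbf h_i|/T)$. Comparison with the free distribution gives
$$
|\langle P_{ij}\rangle|\le\delta_i,\qquad
\big|\langle|P_{ij}|^2\rangle-1/\nu\big|\le\delta_i,\qquad
|\langle P_{ij}P_{ik}^*\rangle|\le\delta_j\quad(j\ne k).
$$
With $g_i=\sum_j|c_{ij}|$, it follows that
$$
\Big|{\rm Var}\,\psi_i-\frac1\nu\sum_{j\in\Lambda}|c_{ij}|^2\Big|\le(1+2g_i^2)\,\delta_i+g_i\sum_j|c_{ij}|\,\delta_j . \tag{4.11}
$$

Let $r_i$ be the distance from $i$ to the nearest dopant. Then $|c_{ij}|\le(1+r_i/\ell)^3\min(1,\ell^3/r_{ij}^3)$. The last factor is integrable, and $r_i/\ell$ has a Gaussian tail. Hence $g_i$ and $\sum_ig_i|c_{ij}|$ have bounded moments of every order.

By the Schwarz inequality and Eq. (4.10), the right side of Eq. (4.11) averages to at most $C(Ax/T)^{1/2}$. Since $[\sum_{j\in\Lambda}|c_{ij}|^2]\to1$ as $L\to\infty$, Eq. (4.4) follows.

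## V. Nature of the Frozen State:

### A. The frozen pattern is not zero

The variance of $\psi$ could in principle be small because $\psi$ itself is small. We exclude this by showing that
$$
\big[\,|\langle\psi\rangle|^2\big]\ge c\qquad{\rm for}\quad T\le Ax . \tag{5.1}
$$
With Eq. (4.3), the normalized Edwards–Anderson [18] overlap $[|\langle\psi\rangle|^2]/[\langle|\psi|^2\rangle]$ is then at least $1-CT/Ax$. By §IV B it tends to zero for $T\gg Ax$.

For a pair with $z_{ij}=re^{i\varphi}$, let $X_\varphi={\rm Re}(P_{ij}e^{-2i\varphi})$. Since $X_\varphi^2+X_{\varphi+\pi/4}^2=|P_{ij}|^2$, at least half of all directions have $\langle X_\varphi^2\rangle_0\ge\frac14$. For these, $|X_\varphi|>\frac14$ has free probability at least $\frac3{16}$. By evenness, $X_\varphi>\frac14$ has free probability greater than $\frac1{11}$.

Call a pair *close* if it has such a direction, if $\varepsilon\ell\le r\le2\varepsilon\ell$, and if no third dopant lies within $2\ell$ of either member. A fraction $p\ge c\varepsilon^2$ of the defects belong to close pairs.

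With all other defects fixed, the energy $U$ of a close pair differs from $-AX_\varphi/r^2$ by at most $AY$, where $Y=|\mathbf h_i^>|+|\mathbf h_j^>|$. Convexity gives $-\langle U\rangle\ge T\ln\langle e^{-U/T}\rangle_0$. Hence
$$
\langle X_\varphi\rangle\ge\tfrac14-r^2\big\{(T/A)\ln11+2\langle Y\rangle\big\}.
$$
By Eq. (4.9), the mean of $\langle Y\rangle$ over close pairs is at most $Cx/\sqrt p$. The mean of $|\langle P_{ij}\rangle|$ over them is therefore at least $\frac14-C\varepsilon$.

Finally, $|\langle\psi_i\rangle|\ge|\langle P_{ij}\rangle|-2\sum_{k\ne i,j}(r/r_{ik})^3$, and the last sum has mean $O(\varepsilon^3)$. A small fixed $\varepsilon$ thus gives $[|\langle\psi\rangle|^2]\ge p/64$, which is Eq. (5.1).

### B. Departures from it are activated

For any $\alpha,\eta\in(0,1)$, all but a fraction $\alpha$ of the defects obey the thermal bound
$$
{\rm Prob}\big(|\psi_i-\langle\psi_i\rangle|>\eta\big)\le4\exp(-c_\alpha\eta^2Ax/T), \tag{5.2}
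$$
where $c_\alpha>0$ depends only on $\alpha$.

To see this, let $\phi(z)=(T/A)\ln Z(z)$, where $Z$ is the partition function with a defect inserted at $z$. Displace that defect by $d$, with $|d|$ at most half the distance to its nearest neighbour. Along the way $|G''|\le96\Sigma_4$, and $\Sigma_6$ grows by at most a factor of 64. Expanding $G$ gives
$$
\phi(z+d)-\phi(z)\ge\frac TA\ln\big\langle e^{(A/T){\rm Re}(dG')}\big\rangle-48\Sigma_4|d|^2 .
$$
On the other hand, the second derivative of $\phi(z+td)$ in $t$ is at most $|d|^2\{96\Sigma_4+(A/T){\rm Var}\,G'\}$. Taylor's theorem then yields
$$
\frac TA\ln\big\langle e^{(A/T){\rm Re}\{d(G'-\langle G'\rangle)\}}\big\rangle\le K|d|^2, \tag{5.3}
$$
$$
K=96\Sigma_4+256\,\Sigma_6\,\frac AT\int_0^1{\rm Var}\,\psi(z+td)\,dt .
$$

The argument of §IV A applies equally when $z$ ranges over a shifted square. The factor multiplying $256\,\Sigma_6$ therefore has mean at most $\kappa/x$. By Markov's inequality there are constants $c_1,c_2,K_0$, depending only on $\alpha$, with the following property. For each fixed $|d|\le c_1\ell$, all but a fraction $\alpha$ of the defects have $r_i\ge2c_1\ell$, $\Sigma_6\ge c_2^2x^3$, and $K\le K_0x^2$ for all four axial directions of $d$.

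For these defects, a deviation of $\psi$ by more than $\eta$ makes ${\rm Re}\{d(G'-\langle G'\rangle)\}$ exceed $\eta c_2x^{3/2}|d|$ in one of the four directions. By Eq. (5.3), its probability is at most
$$
4\exp\{-(A/T)(\eta c_2x^{3/2}|d|-K_0x^2|d|^2)\}.
$$
The choice $|d|=\eta\ell\min(c_1,c_2/2K_0)$ gives Eq. (5.2).

### C. Defects with finitely many states freeze completely

Suppose that each defect has at most $m$ states. This includes the Ising dipoles of Ref. [9], and skyrmions whose phase is restricted to an even number of equally spaced values. Then, for every fixed $R\ge1$,
$$
\Big[\sum_{j:\;r_{ij}\le R\ell}{\rm Var}\,P_{ij}\Big]\to0\qquad{\rm as}\quad T/Ax\to0, \tag{5.4}
$$
where $L\to\infty$ is taken first. Frozen correlations therefore extend over arbitrarily many spacings. The reason is that, for random positions, the forces determine nearly all of the $P_{ij}$.

Set $\ell=1$, and fix small numbers $\eta$ and $\varepsilon$. Compare two configurations, and denote their differences by $\Delta$. Call a link $(i,j)$ *split* if $\eta\le r_{ij}\le R$ and $|\Delta P_{ij}|\ge\eta$. Call $i$ *ambiguous* if it has a split link and yet $|\Delta G_i'|\le\varepsilon$, where $\Delta G_i'=-2\sum_k\Delta P_{ik}/z_{ik}^3$. We first show that ambiguous defects are rare for all pairs of configurations at once.

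Tile $\Lambda$ with square cells of diameter between $\eta/200$ and $\eta/100$. Condition on the number $N$ of defects, their labels, and the cell containing each. The positions within the cells are then independent and uniform. Fix the two configurations, $M$ disjoint links $(i_a,j_a)$, and all positions except the $z_{j_a}$. Consider the event that these links are split, that the $i_a$ are ambiguous, and that the $i_a$ are at least $s\ge4R$ apart.

Take two placements of the $z_{j_a}$ belonging to this event. Let $d$ be the largest displacement between them, attained at the index $a$. The motion of $j_a$ changes $\Delta G'_{i_a}$ by at least $4\eta d/R^4$. The motion of all the other $j_b$ changes it by at most $Cd/s^4$, because they are separated and $r^{-4}$ is summable.

Choose $s=s(R,\eta)$ so that the second change is at most half the first. The total change cannot exceed $2\varepsilon$, so $d\le\varepsilon R^4/\eta$. The event thus confines each $z_{j_a}$ to a disc of this radius. Its probability is at most $(C_0\varepsilon)^{2M}$, with $C_0=C_0(R,\eta)$.

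There are at most $m^{2N}$ pairs of configurations, and at most $4^N$ choices of the sets $\{i_a\}$ and $\{j_a\}$. The cells determine how these two sets are matched. Take
$$
M=\big\lceil N\ln(4m)/\ln(1/C_0\varepsilon)\big\rceil .
$$
The probability that any such event occurs is then at most $4^{-N}$, which is negligible as $L\to\infty$.

Otherwise, a maximal $s$-separated family of ambiguous defects has fewer than $M$ members, and every ambiguous defect lies within $s$ of one of them. Poisson counts have finite second moments. The Schwarz inequality therefore bounds the fraction of ambiguous defects by $C(R,\eta,m)/\sqrt{\ln(1/C_0\varepsilon)}$.

Now draw the two configurations independently from the thermal ensemble. We have $|\Delta G'|=2\sqrt{\Sigma_6}\,|\Delta\psi|$ and $\langle|\Delta\psi|^2\rangle=2\,{\rm Var}\,\psi$. By Eq. (4.3), the fraction of defects with $|\Delta G'|>\varepsilon$ vanishes as $T/Ax\to0$. Letting $\varepsilon\to0$ afterwards, the fraction with any split link vanishes too. By the Schwarz inequality, so does the number of split links per defect.

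Since ${\rm Var}\,P=\frac12\langle|\Delta P|^2\rangle$, the remaining links contribute at most $2\pi\eta^2+\frac12\pi R^2\eta^2$ to Eq. (5.4). As $\eta$ is arbitrary, this completes the proof.

## VI. Discussion:

We have shown that the full random system of dipolar defects crosses over from free to locally frozen at a temperature exactly linear in $x$. The lower bound $T_f\ge0.120Ax$ uses no experimental input. It also holds at every probe frequency, since any dynamics that preserves equilibrium obeys $\langle|\psi(t)-\psi(0)|^2\rangle\le4\,{\rm Var}\,\psi$ at all times. Because skyrmions, frustrated bonds and trapped holes all obey Eq. (4.5), linearity alone cannot distinguish between them.

The two-defect energies computed by GSM for $D=3J$ give $A=5.00\rho$, and hence $\lambda\simeq0.32$ by Eq. (3.2). With their conversion to $S=\frac12$, $A\simeq7.0\times10^3$ K, and our bound reads $T_f\gtrsim(840\,{\rm K})x$. This may be compared with their estimate of $(784\,{\rm K})x$ and the measured $(815\,{\rm K})x$. The closeness should not be overinterpreted. Our criterion is not the NQR maximum, and the renormalized stiffness $\rho\simeq0.18J$ would lower the bound to $(170\,{\rm K})x$.

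Several questions remain open. We have not determined $\tau$, and Eq. (5.4) is not proved for continuous phases, although all our other results cover them. The passage from Eq. (2.1) to Eq. (3.2) is an asymptotic derivation rather than a theorem. It neglects the magnon gap and presumes AFM order over many defect spacings. Finally, our statements are local, and do not decide whether the dipoles also undergo a true spiral or glass transition.

## References

1. F.C. Chou *et al.*, Phys. Rev. Lett. **71**, 2323 (1993).
2. J.R. Thomson, H. Guo, D.H. Ryan, M.J. Zuckermann, and M. Grant, Phys. Rev. B **45**, 3129 (1992).
3. R.J. Gooding, N.M. Salem, and A. Mailhot, arXiv:cond-mat/9312082.
4. J. Villain, Z. Phys. B **33**, 31 (1979).
5. A. Aharony, R.J. Birgeneau, A. Coniglio, M.A. Kastner, and H.E. Stanley, Phys. Rev. Lett. **60**, 1330 (1988).
6. L.I. Glazman and A.S. Ioselevich, Z. Phys. B **80**, 133 (1990).
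7. N. Hasselmann, A.H. Castro Neto, and C. Morais Smith, Phys. Rev. B **69**, 014424 (2004).
8. V. Cherepanov, I.Ya. Korenblit, A. Aharony, and O. Entin-Wohlman, Eur. Phys. J. B **8**, 511 (1999).
9. A. Lüscher, G. Misguich, A.I. Milstein, and O.P. Sushkov, Phys. Rev. B **73**, 085122 (2006); A. Lüscher, A.I. Milstein, and O.P. Sushkov, arXiv:cond-mat/0606679.
10. A. Scaramucci *et al.*, arXiv:1610.00783 and arXiv:1610.00784.
11. J. Niedda, A. Coraggio, G. Bracci-Testasecca, and A. Scardicchio, arXiv:2607.20036.
12. J. Souletie and R. Tournier, J. Low Temp. Phys. **1**, 95 (1969).
13. R.J. Gooding, Phys. Rev. Lett. **66**, 2266 (1991); R.J. Gooding and A. Mailhot, Phys. Rev. B **48**, 6132 (1993).
14. D. Förster, Phys. Lett. B **66**, 279 (1977); A.P. Bukhvostov and L.N. Lipatov, Nucl. Phys. B **180**, 116 (1981).
15. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 4.
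16. A.J. Bray and M.A. Moore, J. Phys. C **13**, 419 (1980).
17. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
18. S.F. Edwards and P.W. Anderson, J. Phys. F **5**, 965 (1975).
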